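\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dias}{\operatorname{dias}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ML}{Margulis Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[The Margulis Lemma for free products]{A short proof of the Margulis Lemma\\ for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cerocchi proved that a Riemannian manifold of entropy at most $H$, whose fundamental group is a nontrivial free product without $2$-torsion, has diastole at least $\log(3)/(6H)$. We give a short proof, with a better constant, based on one observation about three branches of a tree. It uses no subgroup theorem, no theorem on uniform growth and no analysis of roots in free products. We also reprove Cerocchi's bound for the systole, and show that the optimal bound for the diastole is $\log(2)/H$.
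\end{abstract}

\maketitle

\section{Introduction}

A negatively curved manifold with bounded curvature cannot be thin everywhere:

\begin{ML}
For every $n\geq2$ there is $c(n)>0$ such that each closed Riemannian $n$-manifold with sectional curvature in $[-K^2,0)$ has a point where the injectivity radius is at least $c(n)/K$.
\end{ML}

G. Besson, G. Courtois and S. Gallot \cite{BCG} discovered that, for suitable fundamental groups, a statement of this kind survives when only the entropy is bounded. The quantity estimated is then the \textit{diastole}. Let $\Gamma=\pi_1(X)$ act on the Riemannian universal covering $(\tilde X,\tilde d)$, and write $|g|_x=\tilde d(x,gx)$ for $g\in\Gamma$ and $x\in\tilde X$. The diastole and the homotopy systole are
$$\dias(X)=\sup_{x\in\tilde X}\,\inf_{g\neq\id}|g|_x,\qquad \sys\pi_1(X)=\inf_{x\in\tilde X}\,\inf_{g\neq\id}|g|_x.$$
A group is \textit{decomposable} if it is a free product $A*B$ of two nontrivial groups, and \textit{without $2$-torsion} if it has no element of order $2$. We shall prove the two main results of F. Cerocchi's paper \cite{Cer}. The first one appears there with the constant $\log(3)/6$.

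\begin{thm}\label{MT1}
Let $X$ be a connected Riemannian manifold whose fundamental group is decomposable and without $2$-torsion. If $\Ent(X)\leq H$, with $H>0$, then
$$\dias(X)\geq\frac{\log(2)}{2H}>\frac{\log(3)}{6H}.$$
\end{thm}

\begin{thm}\label{MT2}
If moreover $X$ is compact, $\diam(X)\leq D$ and $\pi_1(X)$ is torsion-free, then
$$\sys\pi_1(X)\geq\frac1H\cdot\log\left(1+\frac{4}{e^{2DH}-1}\right).$$
\end{thm}

The proof of Theorem \ref{MT1} in \cite{Cer} classifies the subgroup generated by the short loops at a point, using the Kurosh subgroup theorem and the uniform exponential growth of free products. Connectedness of $\tilde X$ is used once to show that the type of this subgroup is constant, and again to exclude each of the three types. The cyclic type requires the existence and uniqueness of primitive roots, hence an appendix on reduced words.

We keep the idea of playing entropy against connectedness, but we do not classify subgroups. Each $g\neq\id$ has a fixed vertex or an axis $M_g$ in the Bass--Serre tree. Our observation (Lemma \ref{three}) is that if $M_h\not\subseteq M_g$ then, up to inverting $h$, two of the three elements $h$, $hg$, $hg^{-1}$ play ping-pong, because a connected set avoiding a vertex meets at most one of the branches at that vertex. So all the elements which are short at a point have the same $M_g$, and a single appeal to connectedness ends the proof.

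Ping-pong on trees is a well established source of growth estimates, see M. Bucher and P. de la Harpe \cite{BH}, and E. Breuillard and K. Fujiwara (\cite{BF}, Proposition 12.1), who find free semigroups on words of length at most three for general actions on trees. M. Culler and P. Shalen \cite{CuS} used trees and free semigroups to estimate Margulis numbers of Haken manifolds. The closest work is that of M. Bucher and A. Talambutsa \cite{BT} on the growth of free products. There, as in the systolic estimates of F. Cerocchi and A. Sambusetti \cite{CeS}, pairs of elliptic elements, pairs of hyperbolic elements and mixed pairs each have their own argument. The semigroup generated by $h$ and $hg^{-1}$ already occurs in \cite{BT} for mixed pairs, where it is obtained from a free product decomposition of $\langle g,h\rangle$. Quoting these growth estimates would improve the constant of \cite{Cer}, but would leave the main step to them. Lemma \ref{three} proves that step directly, for all pairs at once.

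Counting more words in the same configuration gives the best constant, which we have not found in the literature:

\begin{thm}\label{MT3}
Under the assumptions of Theorem \ref{MT1} one has $\dias(X)\geq\log(2)/H$. The constant $\log(2)$ cannot be increased, even for closed $3$-manifolds.
\end{thm}

Section 2 contains the background on entropy and trees. Theorem \ref{MT1} is proved in section 3, and nothing after that section is needed for it. Theorem \ref{MT2} is proved in section 4 and Theorem \ref{MT3} in section 5.

\section{Notations and background}

Throughout the paper $\Gamma=\pi_1(X)=A*B$ and $H$ are as in Theorem \ref{MT1}. We do not assume that $X$ is compact or that $\Gamma$ is finitely generated.

\begin{defn}
The entropy of $X$ is
$$\Ent(X)=\liminf_{R\to\infty}\frac1R\log\Vol B(x,R),$$
where $B(x,R)$ is the ball of radius $R$ about any point $x\in\tilde X$.
\end{defn}

The next lemma is the usual growth estimate for free semigroups, a form of the Kraft--McMillan inequality (compare \cite{BT}, \S2).

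\begin{lem}\label{count}
Let $U$ be a nonempty subset of a set on which $\Gamma$ acts. Let $(w_i)$ be a family of at least two elements of $\Gamma$ such that the $w_iU$ are pairwise disjoint subsets of $U$. Then $\sum_i e^{-H|w_i|_x}\leq1$ for every $x\in\tilde X$.
\end{lem}

\begin{proof}
Otherwise, after passing to a finite subfamily, $\sum_ie^{-s|w_i|_x}\geq1$ for some $s>H$. No $w_i$ is the identity, so $|w_i|_x>0$. Fix $p\in U$ and let $N(R)$ be the number of $\gamma\in\Gamma$ with $\gamma p\in U$ and $|\gamma|_x\leq R$. Left multiplication by the $w_i$ gives
$$N(R)\geq\sum_iN(R-|w_i|_x).$$
Put $L=\max_i|w_i|_x$. The bound $N(R)\geq e^{s(R-L)}$ holds on $[0,L]$, where $N\geq1$, and therefore for all $R\geq0$ by induction. For small $r>0$ the balls $B(\gamma x,r)$ are disjoint, so $\Vol B(x,R+r)\geq N(R)\Vol B(x,r)$. Hence $\Ent(X)\geq s>H$, a contradiction.
\end{proof}

\begin{defn}
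The \textit{Bass--Serre tree} $T$ has the cosets $\gamma A$ and $\gamma B$ as vertices, and for each $\gamma\in\Gamma$ an edge of length $1$ joining $\gamma A$ to $\gamma B$. For $g\in\Gamma$ we set $\tau(g)=\min_{p\in T}d_T(p,gp)$, and we denote by $M_g$ the set where this minimum is attained.
\end{defn}

We use the following textbook facts (\cite{Ser}, \S I.4.1 and \S I.6.4). The graph $T$ is a tree, and $\Gamma$ permutes its edges freely and transitively. For $g\neq\id$, either $\tau(g)=0$ and $M_g$ is a single vertex, or $\tau(g)$ is a positive integer and $M_g$ is a line which $g$ translates by $\tau(g)$. Every segment $[p,gp]$ meets $M_g$. Clearly $M_{g^{-1}}=M_g$ and $M_{\gamma g\gamma^{-1}}=\gamma M_g$.

A \textit{branch} of $M_g$ is a connected component $U$ of $T\setminus M_g$. It is attached to $M_g$ by one edge, at a vertex $v$ which we call its \textit{root}. Thus $U$ is a component of $T\setminus\{v\}$, and $T\setminus U$ is connected. We record two properties:
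\begin{itemize}
\item[(a)] If $U$ is a branch of $M_g$ and $g^i\neq g^j$, then $g^iU\cap g^jU=\varnothing$. Indeed these are branches attached by different edges.
\item[(b)] No vertex or line of $T$ is $\Gamma$-invariant. Indeed vertex stabilizers are conjugate to $A$ or $B$. An invariant line would contain every edge, whereas the valences $|A|$ and $|B|$ are at least $3$.
\end{itemize}

\section{Proof of Theorem \ref{MT1}}

\subsection{Three branches}

\begin{lem}\label{three}
Let $g,h\in\Gamma\setminus\{\id\}$ satisfy $M_g\neq M_h$. Then for every $x\in\tilde X$
$$|g|_x+|h|_x\geq\frac{\log(2)}{H}.$$
\end{lem}

\begin{proof}
By symmetry we may assume $M_h\not\subseteq M_g$. Let $U$ be a branch of $M_g$ which meets $M_h$, and let $v$ be its root. Replacing $h$ by $h^{-1}$ if necessary, we have $hv\in U$. Indeed, if $v\notin M_h$ then $M_h\subseteq U$ and $[v,hv]$ meets $M_h$; if $v\in M_h$ then $M_h$ is a line which enters $U$ at $v$.

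Since $g^2\neq\id$, the branches $U$, $gU$, $g^{-1}U$ are disjoint. Their roots $v$, $gv$, $g^{-1}v$ either coincide, or lie on the line $M_g$ with $v$ in the middle. So the three branches lie in three different components of $T\setminus\{v\}$.

The set $Q=h^{-1}(T\setminus U)$ is connected and does not contain $v$, so it meets at most one of them. Therefore $hg^iU\subseteq U$ for two values of $i\in\{-1,0,1\}$. These two subsets of $U$ are disjoint, and Lemma \ref{count} gives $2e^{-H(|g|_x+|h|_x)}\leq1$.
\end{proof}

\subsection{End of the proof}\label{end}
Let $l=\log(2)/(2H)$. For each vertex or line $M$ of $T$ consider the open set
$$\Omega_M=\{x\in\tilde X\;:\;|g|_x<l\mbox{ for some }g\neq\id\mbox{ with }M_g=M\}.$$
These sets are pairwise disjoint by Lemma \ref{three}, and $\gamma\,\Omega_M=\Omega_{\gamma M}$ for all $\gamma\in\Gamma$. If they covered the connected space $\tilde X$, exactly one of them would be nonempty, and its index $M$ would be $\Gamma$-invariant, contrary to (b). Hence some point $x$ lies in none of them, which means that $|g|_x\geq l$ for all $g\neq\id$. \qed

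\section{Proof of Theorem \ref{MT2}}

In this section $\Gamma$ is torsion-free. As in \cite{Cer}, we complete a given element to a basis of a free group of rank two, using a loop of length at most $2D$. The following lemma is a classical consequence of the theorems of Kurosh and Grushko. For completeness we prove it by the standard method of Nielsen reduction (compare \cite{Con} and \cite{BT}, \S3).

\begin{lem}\label{free}
If $K=\langle g,h\rangle$ preserves no vertex and no line of $T$, then $K$ is free with basis $g,h$.
\end{lem}

\begin{proof}
Nielsen moves change neither $K$ nor the property of being a basis. So we may assume that $\tau(g)+\tau(h)$ is minimal in the Nielsen class of the pair, and that $\tau(g)\leq\tau(h)$. By hypothesis $g,h\neq\id$ and $M_g\neq M_h$. It suffices to split $T$ into two nonempty sets $W,W'$ with
$$g^nW\cap W=\varnothing=h^nW'\cap W'\qquad\mbox{for all }n\neq0.$$
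Indeed then $g^nW\subseteq W'$ and $h^nW'\subseteq W$ for all $n\neq0$, and the ping-pong lemma says that $g,h$ is a free basis.

If $M_g\cap M_h=\varnothing$, let $W$ be the branch of $M_g$ containing $M_h$. Its complement $W'$ lies in a branch of $M_h$, and we conclude by (a).

Suppose now that $J=M_g\cap M_h$ is nonempty, so that $\tau(h)>0$. Observe that
\begin{equation}\label{min}
\mbox{if $p$ and $g^np$ are distinct points of $M_h$, then }d_T(p,g^np)>\tau(h).
\end{equation}
Otherwise one of $h^{\pm1}g^n$ would move $p$ by less than $\tau(h)$, against minimality. It follows that $J$ has length at most $\tau(h)-1$: if not, $M_g$ would be a line and $J$ would contain a pair $p,gp$ violating (\ref{min}).

Let $U,U'$ be the two branches of $M_g$ containing the two rays of $M_h\setminus J$, and let $W=U\cup U'$. The complement $W'$ consists of the points whose projection to $M_h$ lies in $J$, so $h^nW'\cap W'=\varnothing$ for $n\neq0$. If $g^nW$ met $W$ for some $n\neq0$, then by (a) a power of $g$ would send $U$ to $U'$. It would then match the midpoints of their attaching edges. These are distinct points of $M_h$ at distance at most $\tau(h)$, which contradicts (\ref{min}).
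\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{MT2}.}
Fix $x\in\tilde X$ and $g\neq\id$. The elements $h$ with $|h|_x\leq2D$ generate $\Gamma$ (\cite{Gro}, Proposition 3.22), so by (b) one of them satisfies $hM_g\neq M_g$. Since $g^2$ fixes no edge, $g$ acts as a nontrivial translation on any line it preserves. So $M_g$ is the only $g$-invariant vertex or line, and by Lemma \ref{free} the pair $g,h$ is a basis of a free group.

Let $U\subseteq\Gamma$ be the set of reduced words in $g,h$ which do not begin with $h^{\pm1}$. The sets $g^mh^nU$, for $m,n\neq0$, are pairwise disjoint subsets of $U$. Lemma \ref{count} gives
$$1\geq\sum_{m,n\neq0}e^{-H(|m|\,|g|_x+2D|n|)}=\frac{4}{(e^{H|g|_x}-1)(e^{2DH}-1)},$$
which is the required lower bound for $|g|_x$. \qed

\medskip
The last inequality is derived in \cite{Cer} from the entropy of a weighted Cayley graph. F. Balacheff and L. Merlin \cite{BM} proved its analogue in every rank.

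\section{Optimality and an example}

The lower bound in Theorem \ref{MT3} follows from \S\ref{end} with $l=\log(2)/H$, once Lemma \ref{three} is replaced by the following refinement.

\begin{lem}
Let $g,h\in\Gamma\setminus\{\id\}$ satisfy $M_g\neq M_h$. Then $\max\{|g|_x,|h|_x\}\geq\log(2)/H$ for every $x\in\tilde X$.
\end{lem}

\begin{proof}
Suppose not. Then $e^{-H|w|_x}>2^{-n}$ for every word $w$ of length $n\geq1$ in $g^{\pm1},h^{\pm1}$. Keep the normalizations and the notation of the proof of Lemma \ref{three}. To contradict Lemma \ref{count} it is enough to find words, of lengths $n_i$ with $\sum2^{-n_i}=1$, which send $U$ to pairwise disjoint subsets of $U$.

First note that for $k\in\Gamma$:
\begin{equation}\label{back}
kv,\,k^{-1}v\in U\ \Longrightarrow\ k(T\setminus U),\ k^{-1}(T\setminus U)\mbox{ are disjoint subsets of }U.
\end{equation}
Indeed the hypothesis forces $v\notin M_k$, and $M_k$ meets $[v,kv]$, so $M_k\subseteq U$. Thus $T\setminus U$ lies in a branch of $M_k$, and (a) applies because $k^2\neq\id$.

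Let $V$ be the component of $T\setminus\{v\}$ containing $Q$. Then $h^{-1}v\in V$ and $h(T\setminus V)\subseteq U$. We are free to replace $g$ by $g^{-1}$.

\smallskip
\noindent\textit{Case} (1): $V=U$. By (\ref{back}) with $k=h$, the four words $h^{\pm1}g^{\pm1}$ will do.

\smallskip
\noindent\textit{Case} (2): $V\neq U$ and $\tau(g)>0$. The branches $g^nU$ with $n>0$ lie in one component of $T\setminus\{v\}$, and those with $n<0$ in another. Up to inverting $g$, the set $V$ misses $g^nU$ for all $n\geq0$. Take the words $hg^n$, $n\geq0$.

\smallskip
\noindent\textit{Case} (3): $\tau(g)=0$ and $V\neq U,\,gU,\,g^{-1}U$. Take $h$, $hg$, $hg^{-1}$.

\smallskip
\noindent\textit{Case} (4): $\tau(g)=0$ and, up to inverting $g$, $V=gU$. Then (\ref{back}) applies to $k=hg$. Each of the pairs $g^{-1}U,\,g^{-2}U$ and $gU,\,g^{-1}U$ consists of disjoint subsets of $T\setminus U$. Take
$$kg^{-1}=h,\qquad kg^{-2}=hg^{-1},\qquad k^{-1}g^{\pm1}=g^{-1}h^{-1}g^{\pm1},$$
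whose lengths are $1,2,3,3$.
\end{proof}

\begin{exmp}[Connected sum of two lens spaces]
We show that $\log(2)$ is optimal. Let $Y=S^3/\Z_3$, where the cube roots of unity act by scalar multiplication on the unit sphere of $\C^2$, and put $\rho=2\pi/3$. Each nontrivial deck transformation moves every point of $S^3$ by exactly $\rho$. Fix $o\in Y$ and let $X_\varepsilon$ be the double of $Y\setminus B(o,\varepsilon)$, with its metric smoothed so that lengths change by a factor at most $1+\varepsilon$. Its fundamental group $\Z_3*\Z_3$ has no $2$-torsion.

Every point of $Y$ lies on a noncontractible closed geodesic of length $\rho$, the image of a Hopf circle. This geodesic meets $B(o,\varepsilon)$ in at most one arc, which can be replaced by an arc of length at most $\pi\varepsilon$ on the boundary sphere. Hence $\dias(X_\varepsilon)\leq\rho+O(\varepsilon)$.

The injectivity radius of $Y$ is $\pi/3>1$. In polar coordinates at $o$, apply $r\mapsto(r-\varepsilon)/(1-\varepsilon)$ to the region $\varepsilon\leq r\leq1$ of each half of $X_\varepsilon$. This defines a $(1+O(\varepsilon))$-Lipschitz map $X_\varepsilon\to Y\vee Y$ which is an isomorphism on fundamental groups. The universal covering of $Y\vee Y$ is a tree of spheres, in which each of the $2^{n+1}$ reduced words of $\Z_3*\Z_3$ with $n\geq1$ letters moves the base point by $n\rho$. The entropy of a compact manifold is the exponential growth rate of an orbit, so $\Ent(X_\varepsilon)\leq(1+O(\varepsilon))\log(2)/\rho$. Therefore
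$$\limsup_{\varepsilon\to0}\ \Ent(X_\varepsilon)\cdot\dias(X_\varepsilon)\leq\log(2),$$
which completes the proof of Theorem \ref{MT3}. \qed
\end{exmp}

\end{document}
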